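\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{example}[definition]{Example}

\newcommand{\V}{\mathrm{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A functorial lifting of nonstable K-theory to exchange rings}
\author{Claude}
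\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a functor from cancellative conical refinement monoids and injective homomorphisms to exchange rings which is right inverse to the nonstable K-theory functor $\V$. Its restriction to simplicial monoids solves a problem of Wehrung, who showed that no such functor exists if all homomorphisms are allowed or if the rings are required to be von Neumann regular.

We also solve two companion problems of Wehrung which concern arbitrary homomorphisms. The functor $\V$ has a right inverse with values in rings on all conical monoids, and a right inverse with values in $\mathrm{C}^*$-algebras on the positive cones of all unperforated partially ordered abelian groups.
\end{abstract}

\section{Introduction}

In \cite{W13}, Wehrung studies whether the passage from a ring $R$ to its monoid $\V(R)$ of finitely generated projective modules can be reversed by a functor. On objects this is an old subject. By theorems of Bergman \cite{B74} and Bergman and Dicks \cite{BD78}, every conical monoid with an order-unit has the form $\V(R)$. If $R$ is an exchange ring, for instance a von Neumann regular ring or a $\mathrm{C}^*$-algebra of real rank zero, then $\V(R)$ has refinement, and the realization problem asks which refinement monoids occur (see \cite{AGOP98}). Regular rings realize all finitely generated conical refinement monoids \cite{ABP20} and, more generally, all countable super adaptable monoids \cite{ABCPV26}. On the other hand, there is a dimension group of cardinality $\aleph_2$ whose positive cone is realized by no regular ring \cite{W98}.

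For morphisms, obstructions appear already among the simplicial monoids $\N^r$. The following results are proved in \cite{W13}.
\begin{enumerate}[label=(\alph*)]
\item No functor from simplicial monoids with order-unit and normalized homomorphisms to exchange rings is right inverse to $\V$.
\item No functor from simplicial monoids with order-unit and normalized embeddings to regular rings, or to $\mathrm{C}^*$-algebras of real rank zero, is right inverse to $\V$.
\end{enumerate}
The case which lies between (a) and (b) is left as Problem 6 of that paper: can simplicial monoids and normalized \emph{embeddings} be lifted by a functor to \emph{exchange rings}? (We number the problems as in Section 15 of the arXiv version.) Theorem \ref{main} shows that they can. In fact the functor is defined on all cancellative conical refinement monoids, with no restriction on cardinality, torsion or perforation.

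The proof is in Section \ref{section exchange}. We attach to a monoid $M$ a bipartite quiver with vertices labelled by $M$, so that finitely presented representations have an Euler characteristic in the Grothendieck group of $M$. We then make zero those representations which are semistable of characteristic zero. This localisation is modelled on Cohn's torsion modules over a fir \cite{C06} and on Schofield's localisation of a hereditary ring at a rank function \cite{S85}. The positivity condition is King's semistability \cite{K94}, with a partially ordered group in place of the real numbers. The exchange property comes from Riesz interpolation together with a general position lemma (Lemma \ref{generic}). Since the quiver is built from $M$ without any choices, the construction is functorial. Cancellation is used throughout, and we do not address the realization problem for non-cancellative monoids.

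By (a), the exchange property must be given up if non-injective maps are to be lifted. Wehrung asks whether a right inverse to $\V$ then exists from conical monoids to rings (Problem 4), and from simplicial monoids to $\mathrm{C}^*$-algebras (Problem 5). Both answers are positive, as we show in Section \ref{section all maps}. Section \ref{section examples} contains examples, including one which shows how the Jacobson radical allows our functor to avoid the obstruction in (b).

\section{Preliminaries}

\subsection{Monoids}

\begin{notation}
All monoids are commutative and written additively, and $\N=\{0,1,2,\dots\}$. Rings and ring homomorphisms need not be unital. We fix a field $k$.
\end{notation}

\begin{definition}
A monoid $M$ is \textbf{conical} if $x+y=0$ implies $x=y=0$. It has \textbf{refinement} if, whenever $x_1+x_2=y_1+y_2$, there are $z_{ij}\in M$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. It is \textbf{simplicial} if $M\cong\N^r$ for some $r\in\N$.

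We write $x\leq y$ if $x+z=y$ for some $z\in M$. An element $u$ is an \textbf{order-unit} if every $x\in M$ satisfies $x\leq nu$ for some $n$. A homomorphism between monoids with chosen order-units is \textbf{normalized} if it preserves the order-unit.
\end{definition}

A cancellative conical monoid $M$ is the positive cone of a partial order on its Grothendieck group $G(M)$. We call a cancellative conical refinement monoid a \textbf{Riesz cone}. Simplicial monoids are Riesz cones.

\begin{prop}[\cite{G86}, Propositions 2.1 and 2.2] \label{interpolation}
Let $M$ be a Riesz cone and let $A,B\subseteq G(M)$ be finite non-empty sets with $a\leq b$ for all $a\in A$ and $b\in B$. Then there exists $p\in G(M)$ with $a\leq p\leq b$ for all $a\in A$ and $b\in B$.
\end{prop}

\subsection{The functor $\V$ and exchange rings}

For a ring $R$, let $M_\infty(R)$ be the ring of $\N\times\N$ matrices over $R$ with finitely many non-zero entries. Idempotents $e,f\in M_\infty(R)$ are \textbf{equivalent} if $e=xy$ and $f=yx$ for some $x,y\in M_\infty(R)$. The equivalence classes $[e]$ form a monoid $\V(R)$ under block sum. The functor $\V$ commutes with direct limits of rings. For a $\mathrm{C}^*$-algebra one obtains the same monoid from projections and partial isometries, and $\V$ also commutes with direct limits of $\mathrm{C}^*$-algebras (see \cite{Bl98}, Sections 4 and 5).

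The next standard fact will give a unital version of each of our theorems.

\begin{lemma} \label{corner}
Let $e\in R$ be an idempotent such that $[e]$ is an order-unit of $\V(R)$. Then the inclusion induces an isomorphism $\V(eRe)\to\V(R)$.
\end{lemma}

\begin{proof}
If $[f]\leq n[e]$, then $f$ is equivalent to an idempotent of $M_n(eRe)$, so the map is onto. If idempotents $f,g\in M_\infty(eRe)$ satisfy $f=xy$ and $g=yx$, then $fxg$ and $gyf$ give an equivalence over $eRe$, so the map is injective.
\end{proof}

\begin{definition}[see \cite{N77} and \cite{A97}]
A unital ring $R$ is an \textbf{exchange ring} if for every $a\in R$ there is an idempotent $e\in aR$ with $1-e\in(1-a)R$. An arbitrary ring $R$ is an exchange ring if for every $a\in R$ there are an idempotent $e\in R$ and elements $r,s\in R$ with $e=ar=a+s-as$.
\end{definition}

\begin{remark} \label{local exchange}
The two definitions agree for unital rings, because $1-e=(1-a)(1-s)$ is the same equation as $e=a+s-as$. It follows that $R$ is an exchange ring if each of its elements lies in a corner $fRf$ which is an exchange ring.
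\end{remark}

\subsection{Categories of fractions}

\begin{theorem}[\cite{GZ67}, Chapter I, Sections 2 and 3] \label{fractions}
Let $\mathcal{C}$ be a skeletally small additive category and let $\Wc$ be a class of morphisms with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\Wc$ contains the isomorphisms and is closed under composition.
\item Given $s:X\to X'$ in $\Wc$ and $f:X\to Y$, there are $t:Y\to Y'$ in $\Wc$ and $f':X'\to Y'$ with $tf=f's$.
\item If $fs=0$ with $s\in\Wc$, then $tf=0$ for some $t\in\Wc$.
\end{enumerate}
Then $\mathcal{C}[\Wc^{-1}]$ and the localisation functor are additive. Every morphism of $\mathcal{C}[\Wc^{-1}]$ can be written as $s^{-1}f$ with $s\in\Wc$ and $f$ in $\mathcal{C}$. A morphism $f$ of $\mathcal{C}$ becomes zero if and only if $tf=0$ for some $t\in\Wc$.
\end{theorem}

\section{The lifting by exchange rings} \label{section exchange}

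The following is our main result.

\begin{theorem} \label{main}
There is a functor $\Gamma$ from the category of Riesz cones and injective homomorphisms to the category of exchange $k$-algebras and injective homomorphisms such that $\V\circ\Gamma$ is naturally isomorphic to the identity.

There is also such a functor from Riesz cones with order-unit and injective normalized homomorphisms to unital exchange $k$-algebras and injective unital homomorphisms. In this case the natural isomorphism takes $[1]$ to the order-unit.
\end{theorem}

We first build an abelian category $\Hc(M)$ and then a category of fractions $\Qc(M)$. The ring $\Gamma(M)$ is assembled from the morphisms of $\Qc(M)$.

\subsection{The category $\Hc(M)$}

\begin{assumption}
Throughout this section $M$ is a Riesz cone and $M^\times=M\setminus\{0\}$. A \textbf{graded space} is a $k$-vector space graded by the set $M^\times$. Linear maps and subspaces are understood to be graded.
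\end{assumption}

\begin{notation}
For a finite dimensional graded space $U$ we put
\[ |U|=\sum_{m\in M^\times}(\dim U_m)\,m\in M. \]
Since $M$ is conical, $|U|=0$ only if $U=0$. Take symbols $a_{m,n,i}$ for $m,n\in M^\times$ and $i\in\N$, which we call \textbf{arrows}. Define an exact functor $F$ on graded spaces by
\[ (FU)_n=\bigoplus_{m\in M^\times}\ \bigoplus_{i\in\N}U_m\,a_{m,n,i}, \]
where $U_m\,a_{m,n,i}$ is a copy of $U_m$.
\end{notation}

A \textbf{representation} is a triple $X=(X^+,X^-,\mu_X)$ consisting of two graded spaces and a linear map $\mu_X:FX^+\to X^-$. This is the same thing as a representation of the quiver with vertices $m^+$ and $m^-$, for $m\in M^\times$, and arrows $a_{m,n,i}:m^+\to n^-$. Representations form an abelian category. We write $K_X$ and $C_X$ for the kernel and cokernel of $\mu_X$. By the snake lemma, a short exact sequence $0\to X'\to X\to X''\to0$ gives an exact sequence
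\begin{equation} \label{snake}
0\to K_{X'}\to K_X\to K_{X''}\to C_{X'}\to C_X\to C_{X''}\to0.
\end{equation}

\begin{definition}
Let $\Hc(M)$ be the full subcategory of representations $X$ for which $X^+$, $K_X$ and $C_X$ are finite dimensional. The \textbf{characteristic} of $X\in\Hc(M)$ is
\[ \chi(X)=|X^+|+|C_X|-|K_X|\in G(M). \]
\end{definition}

\begin{lemma}
The category $\Hc(M)$ is skeletally small and is closed under kernels, cokernels and extensions in the category of all representations. The characteristic is additive on short exact sequences.
\end{lemma}

\begin{proof}
The dimensions of the objects are bounded by a fixed cardinal, so $\Hc(M)$ is skeletally small. Let $I$ be the image of a morphism $X\to Y$ in $\Hc(M)$. Then $K_I$ is a subspace of $K_Y$ and $C_I$ is a quotient of $C_X$, so $I\in\Hc(M)$. By (\ref{snake}), if two terms of a short exact sequence lie in $\Hc(M)$ then so does the third. This gives the closure properties, and additivity also follows from (\ref{snake}).
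\end{proof}

From now on `object' and `subobject' refer to the abelian category $\Hc(M)$.

\begin{notation}
For $m\in M^\times$, let $k_m$ be the one dimensional space in degree $m$, and put
\[ S(m)=(0,k_m,0),\qquad P(m)=(k_m,Fk_m,\mathrm{id}). \]
Put $S(0)=P(0)=0$. Then $\chi(S(m))=\chi(P(m))=m$. For $m\neq0$, a morphism $S(m)\to X$ is just a vector of degree $m$ in $X^-$. In particular $S(m)$ is projective.

For an object $X$ and a subspace $U\subseteq X^+$, let $\gen{U}$ be the subobject with $\gen{U}^+=U$ and $\gen{U}^-=\mu_X(FU)$. We abbreviate $\chi(\gen{U})$ to $\chi\gen{U}$.
\end{notation}

\begin{lemma} \label{subobjects}
Let $X$ be an object.
\begin{enumerate}[label=(\roman*)]
\item For every subspace $U\subseteq X^+$ we have $\chi\gen{U}=|U|-|K_X\cap FU|$. Only finitely many elements of $G(M)$ arise in this way.
\item For every subobject $Y\subseteq X$ we have $\chi(Y)=\chi\gen{Y^+}+|C_Y|$.
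\item $X$ is the direct sum of $\gen{X^+}$ and finitely many objects of the form $S(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The structure map of $\gen{U}$ is onto and has kernel $K_X\cap FU$, which gives the formula in (i). There are finitely many values because $U$ and $K_X\cap FU$ are subspaces of the fixed finite dimensional spaces $X^+$ and $K_X$. Part (ii) holds because $Y/\gen{Y^+}=(0,C_Y,0)$. For (iii), choose a complement to the image of $\mu_X$ in $X^-$.
\end{proof}

\begin{definition}
An object $X$ is \textbf{positive} if $\chi(Y)\geq0$ for every subobject $Y\subseteq X$. It is \textbf{null} if it is positive and $\chi(X)=0$.
\end{definition}

By Lemma \ref{subobjects}(ii), positivity can be tested on the subobjects $\gen{U}$. In particular every object with $K_X=0$, such as $S(m)$ or $P(m)$, is positive.

\begin{lemma} \label{closure}
\begin{enumerate}[label=(\roman*)]
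\item Subobjects and extensions of positive objects are positive.
\item The quotient of a positive object by a null subobject is positive.
\item A morphism from a null object to a positive object has null kernel and null image.
\item Null objects are closed under kernels, cokernels and extensions.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about subobjects is clear. If $X'$ and $X/X'$ are positive and $Y\subseteq X$, then $\chi(Y)=\chi(Y\cap X')+\chi((Y+X')/X')\geq0$. This proves (i). Part (ii) holds because $\chi(Y/N)=\chi(Y)$ when $N\subseteq Y$ is null. In (iii), the kernel and the image are positive and their characteristics add up to $0$. Both characteristics therefore vanish, since $M$ is conical. Part (iv) follows from (i)--(iii).
\end{proof}

The next lemma is the only place where we need infinitely many arrows between each pair of vertices.

\begin{lemma} \label{generic}
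Let $X$ be an object, let $U_1,\dots,U_r$ be subspaces of $X^+$ and let $p_1,\dots,p_r\in M$. Suppose that
\begin{equation} \label{hall}
\chi\gen{U}\geq\sum_{j:\,U_j\subseteq U}p_j\qquad\text{for every subspace }U\subseteq X^+.
\end{equation}
Then there are morphisms $\xi_j:S(p_j)\to\gen{U_j}$ such that the induced morphism
\[ \xi:S(p_1)\oplus\dots\oplus S(p_r)\to X \]
is a monomorphism with positive cokernel.
\end{lemma}

\begin{proof}
We may discard the indices $j$ with $p_j=0$. Taking $U=0$ in (\ref{hall}) then shows that every $U_j$ is non-zero.

Only finitely many arrows occur in elements of the finite dimensional space $K_X$. For each $j$ choose a homogeneous basis $(v_{j,l})_l$ of $U_j$. For each pair $(j,l)$ choose an arrow $b_{j,l}$ of the form $a_{m,p_j,i}$, where $m$ is the degree of $v_{j,l}$. We make these choices so that the $b_{j,l}$ are pairwise distinct and none of them occurs in $K_X$. Put
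\[ z_j=\sum_l v_{j,l}\,b_{j,l}\in(FU_j)_{p_j},\qquad x_j=\mu_X(z_j), \]
and let $\xi_j$ be the morphism given by the vector $x_j$.

We claim that, for every subspace $U\subseteq X^+$, the vectors $x_j$ with $U_j\not\subseteq U$ are linearly independent modulo $\mu_X(FU)$. Indeed, suppose that $\sum_jc_jx_j\in\mu_X(FU)$ with $c_j\in k$. Then $\sum_jc_jz_j\in FU+K_X$. Reading off the coefficient of $b_{j,l}$ gives $c_jv_{j,l}\in U$ for all $j$ and $l$. Hence $c_j=0$ unless $U_j\subseteq U$, which proves the claim.

The claim for $U=0$ says that $\xi$ is a monomorphism. Now let $Y$ be a subobject of $X$ containing $\im\xi$, and put $U=Y^+$. By the claim, $C_Y=Y^-/\mu_X(FU)$ contains independent vectors of degrees $p_j$, one for each $j$ with $U_j\not\subseteq U$. Lemma \ref{subobjects}(ii) and (\ref{hall}) give
\[ \chi(Y)=\chi\gen{U}+|C_Y|\geq\sum_{j:\,U_j\subseteq U}p_j+\sum_{j:\,U_j\not\subseteq U}p_j=\chi(\im\xi). \]
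Thus $\chi(Y/\im\xi)\geq0$, and the cokernel of $\xi$ is positive.
\end{proof}

\subsection{The category $\Qc(M)$}

Let $\Wc$ be the class of morphisms between positive objects which have null kernel and null cokernel. The domain and codomain of such a morphism have the same characteristic.

\begin{lemma}
The class $\Wc$ satisfies the hypotheses of Theorem \ref{fractions} in the additive category of positive objects.
\end{lemma}

\begin{proof}
We use Lemma \ref{closure} throughout. For composable $s,t\in\Wc$ there is an exact sequence
\[ 0\to\ker s\to\ker ts\to\ker t\to\coker s\to\coker ts\to\coker t\to0. \]
The morphism $\ker t\to\coker s$ has null kernel and cokernel. So $\ker ts$ and $\coker ts$ are extensions of null objects, and $ts\in\Wc$. Clearly $\Wc$ contains the isomorphisms.

Given $s:X\to X'$ in $\Wc$ and $f:X\to Y$ with $Y$ positive, let $t:Y\to Y'$ be the pushout of $s$ along $f$ in $\Hc(M)$. Then $\ker t=f(\ker s)$ and $\coker t\cong\coker s$ are null. The object $Y'$ is an extension of $\coker t$ by $Y/\ker t$, so it is positive. Hence $t\in\Wc$.

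Finally, suppose that $fs=0$, where $s\in\Wc$ and $f$ has positive codomain $Y$. Then $f$ factors through $\coker s$, so $\im f$ is null. The projection $t:Y\to Y/\im f$ lies in $\Wc$ and $tf=0$.
\end{proof}

\begin{definition}
Let $\Qc(M)$ be the additive category obtained from the category of positive objects by inverting $\Wc$.
\end{definition}

\begin{remark} \label{zero}
By Theorem \ref{fractions}, a morphism $f:Y\to X$ of positive objects becomes zero in $\Qc(M)$ if and only if its image lies in a null subobject of $X$. By Lemma \ref{subobjects}(ii), the null subobjects of $X$ are exactly the subobjects $\gen{U}$ with $\chi\gen{U}=0$.
\end{remark}

\begin{remark} \label{equality}
In Lemma \ref{generic}, condition (\ref{hall}) implies that $X$ is positive. If in addition $\chi(X)=p_1+\dots+p_r$, then the cokernel of $\xi$ is null, and so $\xi\in\Wc$.
\end{remark}

We can now classify the objects of $\Qc(M)$.

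\begin{prop} \label{objects}
The characteristic induces an isomorphism from the monoid of isomorphism classes of objects of $\Qc(M)$ onto $M$.
\end{prop}

\begin{proof}
We first show that $\chi(X)\leq\chi(Y)$ whenever $X$ is a retract of $Y$ in $\Qc(M)$. Write the section as $s^{-1}f$. Replacing $Y$ by the codomain of $s$, which has the same characteristic, we may assume that the section is a morphism $f:X\to Y$ of $\Hc(M)$. Write the retraction as $t^{-1}g$, with $g:Y\to Z$ and with $t:X\to Z$ in $\Wc$. Then $gf-t$ is zero in $\Qc(M)$. After composing $g$ and $t$ with a further morphism of $\Wc$, we have $gf=t$ in $\Hc(M)$. Thus $\im t\subseteq\im g$, and
\[ \chi(Y)=\chi(\ker g)+\chi(\im g/\im t)+\chi(\im t). \]
Here $\ker g\subseteq Y$ and $\im g/\im t\subseteq\coker t$ have non-negative characteristic, while $\chi(\im t)=\chi(X)$ because $\ker t$ is null. So $\chi(X)\leq\chi(Y)$. As the order on $G(M)$ is antisymmetric, isomorphic objects of $\Qc(M)$ have the same characteristic.

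The resulting monoid homomorphism is onto because $\chi(S(m))=m$. It remains to show that $X\cong S(\chi(X))$ in $\Qc(M)$ for every positive $X$. Suppose first that $C_X=0$, so that $X=\gen{X^+}$. Then (\ref{hall}) holds with $r=1$, $U_1=X^+$ and $p_1=\chi(X)$, and Remark \ref{equality} provides a morphism $S(\chi(X))\to X$ in $\Wc$. In particular $S(m)\cong P(m)$ in $\Qc(M)$. For general $X$, use Lemma \ref{subobjects}(iii) and replace each summand $S(m)$ by $P(m)$. This gives an isomorphic positive object to which the first case applies.
\end{proof}

So far we have not used refinement. It enters in the next proposition.

\begin{prop} \label{exchange}
The endomorphism ring of every object of $\Qc(M)$ is an exchange ring, and idempotents split in $\Qc(M)$.
\end{prop}

\begin{proof}
By Proposition \ref{objects} it is enough to consider the object $P=P(q)$ with $q\in M$. Let $E$ be its endomorphism ring in $\Qc(M)$ and let $a\in E$. Write $a=s^{-1}f_1$, where $s,f_1:P\to X$ are morphisms of positive objects and $s\in\Wc$. Put $f_2=s-f_1$, so that $1-a=s^{-1}f_2$. For $j=1,2$ let $U_j=f_j(P^+)\subseteq X^+$. Since $P=\gen{P^+}$, we have $\im f_j=\gen{U_j}$.

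If a subspace $U\subseteq X^+$ contains both $U_1$ and $U_2$, then $\gen{U}$ contains $\im s$. Now $\chi(\im s)=q$, and $\gen{U}/\im s$ is a subobject of the null object $\coker s$. Therefore
\begin{equation} \label{both}
\chi\gen{U}\geq q\qquad\text{whenever }U\supseteq U_1+U_2.
\end{equation}
Consequently, for subspaces $U\supseteq U_1$ and $U'\supseteq U_2$,
\begin{equation} \label{pair}
\chi\gen{U}+\chi\gen{U'}=\chi\gen{U+U'}+\chi\big(\gen{U}\cap\gen{U'}\big)\geq q.
\end{equation}
Consider the subsets
\[ A=\{0\}\cup\{q-\chi\gen{U'}:U'\supseteq U_2\},\qquad B=\{q\}\cup\{\chi\gen{U}:U\supseteq U_1\} \]
of $G(M)$. They are finite by Lemma \ref{subobjects}(i). By (\ref{pair}) and the positivity of $X$, every element of $A$ lies below every element of $B$. Proposition \ref{interpolation} gives an element $p_1$ between $A$ and $B$. Put $p_2=q-p_1$. Then $p_1,p_2\in M$.

We check (\ref{hall}) for a subspace $U\subseteq X^+$. If $U$ contains neither $U_1$ nor $U_2$, it holds because $X$ is positive. If $U$ contains exactly one of them, it holds by the choice of $p_1$. If $U$ contains both, it is (\ref{both}). Since $\chi(X)=q=p_1+p_2$, Lemma \ref{generic} and Remark \ref{equality} give morphisms $\xi_j:S(p_j)\to\im f_j$ such that $\xi:S(p_1)\oplus S(p_2)\to X$ lies in $\Wc$.

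As $S(p_j)$ is projective, we can write $\xi_j=f_j\eta_j$ with $\eta_j:S(p_j)\to P$. Then
\[ \theta=s^{-1}\xi=\big(a\eta_1,\ (1-a)\eta_2\big):S(p_1)\oplus S(p_2)\to P \]
is an isomorphism in $\Qc(M)$. Let $\pi_1$ and $\pi_2$ be the components of $\theta^{-1}$. Then $e=a\eta_1\pi_1$ is a split idempotent, with $e\in aE$ and $1-e=(1-a)\eta_2\pi_2\in(1-a)E$. Hence $E$ is an exchange ring.

If $a$ is itself idempotent, then $ae=e$ and $a(1-e)=0$. So $a=e$, and $a$ splits.
\end{proof}

\subsection{Completing the proof}

It remains to compare the categories $\Qc(M)$ for different $M$. Let $\varphi:M\to M'$ be an injective homomorphism of Riesz cones. We use primes for the notation belonging to $M'$, and we also write $\varphi$ for the induced injection $G(M)\to G(M')$.

Relabelling degrees along $\varphi$ turns a graded space $U$ for $M$ into a graded space for $M'$. Because $\varphi$ is injective, this does not change the set of graded subspaces of $U$. Identifying $a_{m,n,i}$ with $a_{\varphi(m),\varphi(n),i}$, we have $F'U=FU\oplus LU$, where $LU$ is the sum of the components of $F'U$ in degrees outside $\varphi(M^\times)$. Define an exact functor $\varphi_!:\Hc(M)\to\Hc(M')$ by
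\[ \varphi_!X=(X^+,\ X^-\oplus LX^+,\ \mu_X\oplus\mathrm{id}). \]
It leaves $X^+$, $K_X$ and $C_X$ unchanged, apart from the labels of their degrees. Hence $\chi'(\varphi_!X)=\varphi(\chi(X))$. Note also that $\varphi_!S(m)=S(\varphi(m))$.

\begin{prop} \label{functor}
The functor $\varphi_!$ induces a faithful $k$-linear functor $\Qc(M)\to\Qc(M')$.
\end{prop}

\begin{proof}
The subobject of $\varphi_!X$ generated by a subspace $U\subseteq X^+$ is $\varphi_!\gen{U}$, which has characteristic $\varphi(\chi\gen{U})$. Positivity is tested on these subobjects and $\varphi(M)\subseteq M'$, so $\varphi_!$ preserves positive objects and null objects. Being exact, it takes $\Wc$ into $\Wc'$, and so it induces a functor on the categories of fractions.

Suppose that the image of $s^{-1}f$ is zero, where $f$ has codomain $X$. By Remark \ref{zero}, there is a subspace $U\subseteq X^+$ with $\varphi(\chi\gen{U})=0$ and $\im(\varphi_!f)\subseteq\varphi_!\gen{U}$. Then $\chi\gen{U}=0$ and $\im f\subseteq\gen{U}$, so $f$ is zero in $\Qc(M)$.
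\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define
\[ \Gamma(M)=\bigoplus_{m,n\in M^\times}\mathrm{Hom}_{\Qc(M)}(S(n),S(m)). \]
Multiplication is composition, and the product of two non-composable morphisms is zero. Write $1_m\in\Gamma(M)$ for the identity of $S(m)$, and put $1_0=0$.

Each element of $\Gamma(M)$ lies in a corner which is the endomorphism ring of a finite direct sum of objects $S(m)$. By Proposition \ref{exchange} and Remark \ref{local exchange}, $\Gamma(M)$ is an exchange $k$-algebra.

An idempotent of $M_\infty(\Gamma(M))$ is an idempotent endomorphism of a finite direct sum of objects $S(m)$. It splits by Proposition \ref{exchange}, and two such idempotents are equivalent exactly when their images are isomorphic in $\Qc(M)$. By Proposition \ref{objects}, the map
\begin{equation} \label{unit}
M\to\V(\Gamma(M)),\qquad m\mapsto[1_m],
\end{equation}
is therefore an isomorphism of monoids.

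For an injective homomorphism $\varphi:M\to M'$, let $\Gamma(\varphi)$ act on each summand of $\Gamma(M)$ by the functor of Proposition \ref{functor}. Since $\varphi$ is injective, distinct summands go to distinct summands and non-composable morphisms remain non-composable. So $\Gamma(\varphi)$ is an injective algebra homomorphism. Clearly $\Gamma(\mathrm{id})=\mathrm{id}$.

Let $\psi:M'\to M''$ be a second injective homomorphism. Regrouping direct summands gives a natural isomorphism $\psi_!\varphi_!\cong(\psi\varphi)_!$, which is the identity on each $S(m)$ because $S(m)^+=0$. A transformation which is natural for a morphism $s$ is also natural for $s^{-1}$, so this isomorphism passes to the categories of fractions. Hence $\Gamma(\psi)\Gamma(\varphi)=\Gamma(\psi\varphi)$. Finally, $\Gamma(\varphi)(1_m)=1_{\varphi(m)}$, so the isomorphisms (\ref{unit}) are natural.

For the unital statement, send $(M,u)$ to $1_u\Gamma(M)1_u$. This is the endomorphism ring of $S(u)$ in $\Qc(M)$, so it is a unital exchange ring. For normalized $\varphi$, the map $\Gamma(\varphi)$ restricts to a unital homomorphism between these corners. Lemma \ref{corner} completes the proof.
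\end{proof}

\begin{cor} \label{diagrams}
Every diagram of Riesz cones and injective homomorphisms, indexed by any small category, is isomorphic to the image under $\V$ of a diagram of exchange $k$-algebras. In particular, every action of a group on a Riesz cone $M$ is induced by an action on an exchange $k$-algebra $R$ with $\V(R)\cong M$.
\end{cor}

\section{Removing the injectivity assumption} \label{section all maps}

We now lift all homomorphisms, first to rings and then to $\mathrm{C}^*$-algebras. By result (a) of the introduction, the values of these functors cannot all be exchange rings.

\subsection{Lifting by rings}

We use two of Bergman's universal constructions.

\begin{theorem}[\cite{B74}, Theorems 5.1 and 5.2] \label{bergman}
Let $R$ be a unital $k$-algebra and let $P$ and $Q$ be non-zero finitely generated projective $R$-modules.
\begin{enumerate}[label=(\roman*)]
\item If $R'$ is obtained by adjoining a universal idempotent endomorphism of $P$, then $\V(R')$ is obtained from $\V(R)$ by adjoining two generators, the classes of its image and kernel, and the relation that their sum is $[P]$.
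\item If $R'$ is obtained by adjoining a universal isomorphism $P\to Q$, then $\V(R')$ is obtained from $\V(R)$ by imposing the relation $[P]=[Q]$.
\end{enumerate}
\end{theorem}

We apply these to the whole addition table of a monoid. The idempotents which we adjoin are not required to be orthogonal, so a homomorphism is free to identify them. A similar device is used by Joachim \cite{J03} to attach $\mathrm{C}^*$-algebras functorially to $\mathrm{C}^*$-categories.

\begin{theorem} \label{rings}
There is a functor $\Lambda$ from conical monoids and all homomorphisms to $k$-algebras such that $\V\circ\Lambda$ is naturally isomorphic to the identity. The same holds for conical monoids with order-unit and normalized homomorphisms, with values in unital $k$-algebras and unital homomorphisms.
\end{theorem}

\begin{proof}
Let $M$ be conical. Let $A(M)$ be the unital $k$-algebra generated by elements $e_m$, for $m\in M$, and by the entries of $1\times2$ matrices $x_{m,n}$ and $2\times1$ matrices $y_{m,n}$, for $m,n\in M$. Writing $d_{m,n}=\mathrm{diag}(e_m,e_n)$, the relations are
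\begin{gather*}
e_0=0,\qquad e_m^2=e_m,\qquad x_{m,n}y_{m,n}=e_{m+n},\qquad y_{m,n}x_{m,n}=d_{m,n},\\
x_{m,n}=e_{m+n}x_{m,n}d_{m,n},\qquad y_{m,n}=d_{m,n}y_{m,n}e_{m+n}.
\end{gather*}
Sending every generator to zero defines a unital homomorphism $\varepsilon:A(M)\to k$. Let $\Lambda(M)$ be its kernel. A monoid homomorphism acts on the indices of the generators and takes relations to relations, so $A$ and $\Lambda$ are functors.

The generators $e_0$, $x_{0,0}$ and $y_{0,0}$ vanish. Hence $A(M)$ is a direct limit of algebras obtained from $k$ by finitely many steps of two kinds. The first adjoins an idempotent $e_m$ with $m\neq0$. The second adjoins an isomorphism between the projective modules given by $d_{m,n}$ and $e_{m+n}$, where $(m,n)\neq(0,0)$. In the second case $m+n\neq0$, because $M$ is conical.

We claim that Theorem \ref{bergman} applies at every step. Inductively, the monoid $\V$ at each stage has a presentation in which both sides of every relation are non-empty sums of generators. In such a monoid no non-empty sum of generators is zero. So the modules used at the next step are non-zero, and the next presentation has the same form.

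Passing to the limit, $\V(A(M))$ has generators $[1]$, $[e_m]$ and $[1-e_m]$, for $m\neq0$, and defining relations
\[ [e_m]+[1-e_m]=[1],\qquad [e_m]+[e_n]=[e_{m+n}]. \]
The map $\V(\varepsilon):\V(A(M))\to\V(k)=\N$ sends $[1]$ and $[1-e_m]$ to $1$, and sends $[e_m]$ to $0$. A sum of generators with image $0$ involves only the $[e_m]$, and only relations of the second kind can be applied to it. Therefore $m\mapsto[e_m]$ is an isomorphism from $M$ onto the preimage of $0$ under $\V(\varepsilon)$.

An idempotent matrix over $A(M)$ has its class in this preimage if and only if its entries lie in the ideal $\Lambda(M)$. If $f=xy$ and $g=yx$ are two such idempotents, then $fxg$ and $gyf$ give an equivalence over $\Lambda(M)$. So $m\mapsto[e_m]$ is an isomorphism $M\to\V(\Lambda(M))$, and it is clearly natural.

For the unital statement, send $(M,u)$ to $e_u\Lambda(M)e_u$ and apply Lemma \ref{corner}.
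\end{proof}

\subsection{Lifting by $\mathrm{C}^*$-algebras}

For $\mathrm{C}^*$-algebras we work with homomorphisms to $\N$ in place of generators. The algebra below is glued from intervals, in the manner of the building blocks of Elliott and Thomsen \cite{ET94}.

\begin{notation}
For a monoid $M$, let $M^*=\mathrm{Hom}(M,\N)$. Let $\mathbb{K}$ be the algebra of compact operators on a separable infinite dimensional Hilbert space $H$. Fix isometries $s_1,s_2$ on $H$ with $s_1s_1^*+s_2s_2^*=1$, and for $x,y\in\mathbb{K}$ put $x\boxplus y=s_1xs_1^*+s_2ys_2^*$.
\end{notation}

\begin{definition}
Let $B(M)$ be the $\mathrm{C}^*$-algebra of all bounded families $b=(b_\rho,b_{\rho,\sigma})_{\rho,\sigma\in M^*}$, with $b_\rho\in\mathbb{K}$ and $b_{\rho,\sigma}\in C([0,1],\mathbb{K})$, such that
\[ b_{\rho,\sigma}(0)=b_\rho\boxplus b_\sigma,\qquad b_{\rho,\sigma}(1)=b_{\rho+\sigma}. \]
For a homomorphism $\varphi:M\to M'$, let $B(\varphi)(b)$ be the family $(b_{\rho\varphi},b_{\rho\varphi,\sigma\varphi})_{\rho,\sigma\in M'^*}$. This makes $B$ a functor from monoids to $\mathrm{C}^*$-algebras.
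\end{definition}

\begin{prop} \label{double dual}
There is an isomorphism $\V(B(M))\cong M^{**}$, natural in the monoid $M$.
\end{prop}

\begin{proof}
For a projection $p\in M_n(B(M))$, let $r_p(\rho)$ be the rank of $p_\rho$. Rank is constant along a continuous path of projections, so $r_p(\rho+\sigma)=r_p(\rho)+r_p(\sigma)$. Thus $[p]\mapsto r_p$ is a natural homomorphism $\V(B(M))\to M^{**}$.

Let $r\in M^{**}$ and choose projections $p_\rho\in\mathbb{K}$ of rank $r(\rho)$. The projections $p_\rho\boxplus p_\sigma$ and $p_{\rho+\sigma}$ have the same rank, so they are joined by a path of projections $p_{\rho,\sigma}$. These data form a projection $p\in B(M)$ with $r_p=r$. So the homomorphism is onto.

Now let $p,q\in M_n(B(M))$ be projections with $r_p=r_q$. Choose partial isometries $w_\rho$ from $p_\rho$ to $q_\rho$. Fix $\rho$ and $\sigma$, and put $d=r_p(\rho+\sigma)$. There are continuous paths of isometries $\alpha(t),\beta(t):\mathbb{C}^d\to H^n$ with range projections $p_{\rho,\sigma}(t)$ and $q_{\rho,\sigma}(t)$ respectively. The partial isometries from $p_{\rho,\sigma}(t)$ to $q_{\rho,\sigma}(t)$ are exactly the operators $\beta(t)\gamma\alpha(t)^*$ with $\gamma\in U(d)$. Since $U(d)$ is path connected, there is a continuous path $w_{\rho,\sigma}$ of such partial isometries from $w_\rho\boxplus w_\sigma$ to $w_{\rho+\sigma}$. All these operators have norm at most $1$. They therefore form an element $w\in M_n(B(M))$, with $w^*w=p$ and $ww^*=q$.
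\end{proof}

A partially ordered abelian group is \textbf{unperforated} if $nx\geq0$ with $n\geq1$ implies $x\geq0$. Such a group is torsion-free. We call its positive cone an \textbf{unperforated cone}. Simplicial monoids and the positive cones of dimension groups are examples.

\begin{theorem} \label{cstar}
There is a functor $\Delta$ from unperforated cones and all homomorphisms to $\mathrm{C}^*$-algebras such that $\V\circ\Delta$ is naturally isomorphic to the identity. The same holds for unperforated cones with order-unit and normalized homomorphisms, with values in unital $\mathrm{C}^*$-algebras and unital $*$-homomorphisms.
\end{theorem}

\begin{proof}
Let $\Delta(M)$ be the direct limit of the $\mathrm{C}^*$-algebras $B(N)$, where $N$ runs over the finitely generated submonoids of $M$. A homomorphism $\varphi:M\to M'$ restricts to maps $N\to\varphi(N)$, and these make $\Delta$ a functor. By Proposition \ref{double dual}, $\V(\Delta(M))$ is naturally isomorphic to $\varinjlim_N N^{**}$.

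Fix $N$. The group $G(N)\subseteq G(M)$ is free abelian of finite rank. The rational polyhedral cone $C$ spanned by $N$ in $G(N)\otimes\mathbb{R}$ contains no line, since $N$ is conical. Its dual cone therefore has non-empty interior. The monoid $N^*$ is the set of lattice points of this dual cone, so it spans the dual cone and generates the group $\mathrm{Hom}(G(N),\mathbb{Z})$. It follows that evaluation identifies $N^{**}$ with
\[ G(N)\cap C=\{x\in G(N):nx\in N\text{ for some }n\geq1\}, \]
naturally in $N$. By unperforation, $N\subseteq N^{**}\subseteq M$. Hence $\varinjlim_N N^{**}=M$, naturally in $M$.

For the unital statement, fix a projection $p\in\Delta(\N)=B(\N)$ of class $1$. One exists by the proof of Proposition \ref{double dual}. Given $(M,u)$, let $p_u\in\Delta(M)$ be the image of $p$ under the map induced by $\N\to M$, $1\mapsto u$. Normalized homomorphisms preserve these projections. Send $(M,u)$ to $p_u\Delta(M)p_u$ and apply Lemma \ref{corner}.
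\end{proof}

\section{Examples} \label{section examples}

We return to the functor $\Gamma$ of Theorem \ref{main}. The following lemma is used in two of the examples.

\begin{lemma} \label{split}
A monomorphism $j:Y\to X$ of positive objects with positive cokernel becomes a split monomorphism in $\Qc(M)$.
\end{lemma}

\begin{proof}
Let $Z$ be the cokernel. By Lemma \ref{subobjects}(iii) and the proof of Proposition \ref{objects}, there is a morphism $s:T\to Z$ in $\Wc$ where $T$ is a finite direct sum of objects $S(m)$. Lift $s$ to a morphism $\tilde s:T\to X$. Then $(j,\tilde s):Y\oplus T\to X$ has kernel and cokernel isomorphic to those of $s$, so it is invertible in $\Qc(M)$.
\end{proof}

\subsection{Totally ordered groups}

\begin{prop} \label{total}
If $G(M)$ is totally ordered, then $\Gamma(M)$ is von Neumann regular.
\end{prop}

\begin{proof}
It is enough to show that every endomorphism $a=s^{-1}f$ of an object $P=P(q)$ in $\Qc(M)$ is regular. Let $X$ be the codomain of $f$ and put $U_1=f(P^+)$. By Lemma \ref{subobjects}(i), we can choose $Y=\gen{U}$ with $U\supseteq U_1$ so that $p=\chi(Y)$ is as small as possible. Factor $f$ as $P\xrightarrow{g}Y\xrightarrow{j}X$.

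Condition (\ref{hall}) holds for $Y$, with $r=1$ and $p_1=p$. By Remark \ref{equality} there is a morphism $S(p)\to Y$ in $\Wc$ with image in $\gen{U_1}=\im g$. It factors through $g$, so $g$ is a split epimorphism in $\Qc(M)$. By the minimality of $p$ and Lemma \ref{subobjects}(ii), the quotient $X/Y$ is positive, so $j$ is a split monomorphism by Lemma \ref{split}. Thus $a$ is a split epimorphism followed by a split monomorphism, and hence is regular.
\end{proof}

So on the positive cones of totally ordered groups, embeddings can be lifted functorially even to regular rings.

\subsection{Simplicial monoids}

\begin{example}
Let $M=\N^2$, with basis $m_1,m_2$. The endomorphism rings of $S(m_1)$ and $S(m_2)$ in $\Qc(M)$ are exchange rings without non-trivial idempotents, so they are local. Consider the morphism $x:S(m_2)\to P(m_1)$ given by the arrow $a_{m_1,m_2,0}$. The object $P(m_1)$ has no non-zero null subobject, so $x\neq0$ in $\Qc(M)$ by Remark \ref{zero}. Since $P(m_1)\cong S(m_1)$ is not isomorphic to $S(m_2)$, the morphism $x$ gives a non-zero element of the Jacobson radical of $\Gamma(M)$. In particular $\Gamma(M)$ is not regular.

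Now let $\varphi:M\to M$ be the embedding with $\varphi(m_1)=m_1+m_2$ and $\varphi(m_2)=m_2$. The cokernel of $\varphi_!x:S(m_2)\to P(m_1+m_2)$ is positive, of characteristic $m_1$. By Lemma \ref{split}, $\varphi_!x$ is a split monomorphism in $\Qc(M)$. So $\Gamma(\varphi)$ does not preserve the Jacobson radical. One therefore cannot obtain a functor to semiprimitive rings by factoring out radicals, in agreement with result (b) of the introduction.
\end{example}

\subsection{Large dimension groups}

\begin{example}
Let $(M,u)$ be the positive cone of Wehrung's dimension group with order-unit of cardinality $\aleph_2$ \cite{W98}. It is not isomorphic to $\V(R)$ for any regular ring $R$. By Theorem \ref{main}, the unital exchange algebra $R=1_u\Gamma(M)1_u$ satisfies $(\V(R),[1])\cong(M,u)$. Moreover, the natural homomorphism $\mathrm{Aut}(R)\to\mathrm{Aut}(M,u)$ is a split surjection of groups.
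\end{example}

\end{document}
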